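\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\res}{\upharpoonright}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hit}{\operatorname{ht}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tp}{\mathcal{T}}

\begin{document}

\title{Automorphism towers of countable groups and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau(G)$ be the height of the automorphism tower of the centreless group
$G$. We prove that for each $n \geq 3$, the set of countable centreless groups
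with $\tau(G) \leq n$ is $\mathbf{\Pi}^1_n$-complete. This determines when
forcing can change the finite height of a countable group. \\
(a) The heights $0$, $1$ and $2$ are invariant under forcing. \\
(b) The height $3$ is invariant if and only if every set has a sharp. \\
(c) For $n \geq 1$, the invariance of the height $n+3$ is equiconsistent with
the existence of $n$ strong cardinals. \\
On the other hand, if $V=L$, then there is a countable centreless group which can
be given any ordinal height $\beta \geq 6$ by $c.c.c.$ forcing.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}
Let $G$ be a group with trivial centre. Identifying each element with the inner
automorphism that it induces, we can regard $G$ as a normal subgroup of
$\Aut(G)$ with trivial centraliser. Hence $\Aut(G)$ is again centreless, and the
process can be repeated.

\begin{Def}
The {\em automorphism tower\/} of $G$ is given by $G_0 = G$,
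$G_{\alpha+1} = \Aut(G_\alpha)$ and $G_\lambda = \bigcup_{\alpha<\lambda}G_\alpha$
for limit ordinals $\lambda$. Its {\em height\/} $\tau(G)$ is the least $\alpha$
such that $G_{\alpha+1} = G_\alpha$.
\end{Def}

Wielandt \cite{wie} proved that $\tau(G)$ is finite when $G$ is finite, and
Thomas \cite{t1} proved that $\tau(G)$ always exists. However, its value depends
on the model of set theory in which it is computed. Hamkins and Thomas \cite{ht}
showed that, consistently, for all $\alpha < \lambda$ there is a group of height
$\alpha$ which can be given any nonzero height below $\lambda$ by
cardinal-preserving forcing. They asked whether a single complete group can be
given every height in this way. Fuchs and Hamkins \cite{fh} showed that the
Hamkins--Thomas theorem holds in $L$. Fuchs and L\"ucke \cite{fl} changed heights
repeatedly, and L\"ucke \cite{l2} proved the consistency of a group whose
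potential heights are unbounded.

The groups in these papers are uncountable, and countable groups have proved
harder to handle. Kaplan and Shelah \cite{ks} bounded their heights by the
closure ordinal for inductive definitions over second order arithmetic. L\"ucke
\cite{l1} proved an absoluteness theorem for the first three stages $G_0$, $G_1$,
$G_2$ of their towers. A countable centreless group of uncountable height was
found only recently, by Halevi and Kaplan \cite{hk}.

We will determine exactly when the finite height of a countable group can be
changed. The answer involves large cardinals.

\begin{Def}
The height $n$ is {\em invariant\/} if the following holds whenever $M$ is a
generic extension of $V$ and $N$ is a generic extension of $M$. If $G$ is a
countable centreless group in $M$ and $\tau^M(G) = n$, then $\tau^N(G) = n$.
\end{Def}

\begin{Thm} \label{T:main}
\begin{enumerate}
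\item[(a)] The heights $0$, $1$ and $2$ are invariant.
\item[(b)] The height $3$ is invariant if and only if every set has a sharp.
\item[(c)] For each $n \geq 1$, the invariance of the height $n+3$ is
equiconsistent with the existence of $n$ strong cardinals.
\item[(d)] The invariance of all finite heights is equiconsistent with the
existence of infinitely many strong cardinals. It holds if there is a proper
class of Woodin cardinals.
\end{enumerate}
\end{Thm}

Theorem \ref{T:main} is a consequence of the next two theorems of $ZFC$, together
with known results on generic absoluteness. In the first, countably infinite
groups are regarded as points of the Polish space of group operations on
$\omega$, and completeness refers to Borel reductions.

\begin{Thm} \label{T:complete}
If $n \geq 3$, then the set of countable centreless groups $G$ with
$\tau(G) \leq n$ is $\mathbf{\Pi}^1_n$-complete. If $n \leq 2$, then this set
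is $\Pi^1_2$.
\end{Thm}

\begin{Thm} \label{T:local}
Let $n \geq 3$ and let $M$ be a generic extension of $V$. Then the following are
equivalent.
\begin{enumerate}
\item[(a)] Every $\Sigma^1_n$ formula with real parameters from $V$ is absolute
between $V$ and $M$.
\item[(b)] If $G$ is a countable centreless group in $V$ and $\tau(G) = n$, then
$\tau^M(G) = n$.
\end{enumerate}
\end{Thm}

We will also see that forcing cannot lower the height of a countable group to
$3$. In $L$, there are no further restrictions on finite heights.

\begin{Thm} \label{T:finite}
Assume $V=L$. For each integer $m \geq 3$, there is a countable centreless group
$G$ with the following properties.
\begin{enumerate}
\item[(a)] $\tau(G) = m$.
\item[(b)] For each integer $\ell \geq 4$, there is a $c.c.c.$ notion of forcing
$\mathbb{P}$ such that $\tau^{V^{\mathbb{P}}}(G) = \ell$.
\end{enumerate}
\end{Thm}

The question of Hamkins and Thomas has a negative answer for countable groups,
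since the height $0$ is invariant. But once the first few heights are excluded,
we have the following positive result.

\begin{Thm} \label{T:all}
Assume $V=L$. Then there is a countable centreless group $G$ with the following
properties.
\begin{enumerate}
\item[(a)] $\tau(G) = 6$.
\item[(b)] For each ordinal $\beta \geq 6$, there is a $c.c.c.$ notion of
forcing $\mathbb{P}$ such that $\tau^{V^{\mathbb{P}}}(G) = \beta$.
\end{enumerate}
\end{Thm}

By Theorem \ref{T:main}(d), no such group exists if there is a proper class of
Woodin cardinals. Our methods leave the following gap between the last two
theorems.

\begin{Question}
If $V=L$, is there a countable centreless group of height $3$ which can be given
every ordinal height $\beta \geq 4$ by $c.c.c.$ forcing?
\end{Question}

In Section \ref{S:norm}, we will construct normaliser towers which evaluate
projective formulas at the rate of one quantifier per step. In Section
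\ref{S:types}, we will show that no automorphism tower can do this faster, and
deduce Theorems \ref{T:main}--\ref{T:local}. Theorems \ref{T:finite} and
\ref{T:all} will be proved in Section \ref{S:suslin}.

Our set-theoretic notation follows Jech \cite{j}. Generic extensions are
extensions by set forcing, and may be trivial. We write $C = 2^\omega$ for the
Cantor space and $\F_p$ for the field with $p$ elements. Modules are written
additively.

\section{Normaliser towers} \label{S:norm}
As in \cite{t1}, we will obtain automorphism towers from normaliser towers.

\begin{Def}
Let $H \leqslant \Gamma$. The {\em normaliser tower\/} of $H$ in $\Gamma$ is
given by $N_0 = H$, $N_{\alpha+1} = N_\Gamma(N_\alpha)$, and unions at limits.
Its height $\hit(H,\Gamma)$ is the least $\alpha$ such that
$N_{\alpha+1} = N_\alpha$. The pair $(H,\Gamma)$ is {\em admissible\/} if $H$ is
countable and $\Gamma$ is the inverse limit of a sequence of finite groups. In a
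generic extension, $\Gamma$ is recomputed from the same sequence, while $H$ is
unchanged.
\end{Def}

\begin{Lem} \label{L:field}
If $(H,\Gamma)$ is admissible, then there is a countable centreless group $G$ such
that $\tau(G) = \hit(H,\Gamma)$ in every generic extension. For fixed $\Gamma$,
the group $G$ is a Borel function of an enumeration of $H$.
\end{Lem}

\begin{proof}
Let $\mathcal{M}$ be the disjoint union of the finite groups in the sequence,
equipped with a predicate for each group, the connecting homomorphisms and all
the right multiplications. Then $\Aut(\mathcal{M}) = \Gamma$ in every generic
extension. Code $\mathcal{M}$ in a graph \cite[Section 4.2]{tb} and apply the
construction of Fried and Koll\'ar \cite{fk}. This yields a countably infinite
field $K$ such that $\Aut(K)$ is canonically isomorphic to $\Gamma$ in every
generic extension \cite[Lemma 2.5]{ht}. Let $G = PGL(2,K) \rtimes H$. By
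\cite[Lemma 2.4]{ht}, $G$ is centreless and
$G_\alpha = PGL(2,K) \rtimes N_\alpha$ for all $\alpha$. The last assertion
holds because $K$ does not depend on $H$.
\end{proof}

The goal of this section is to prove the following two theorems.

\begin{Thm} \label{T:formula}
Let $3 \leq n < \ell < \omega$ and let $\varphi$ be a $\Pi^1_n$ formula. Then
there are admissible pairs $(H_a,\Gamma)$ for $a \in C$, with $H_a$ enumerated as
a Borel function of $a$, such that in every generic extension
\[
\hit(H_a,\Gamma) =
\begin{cases} n & \text{if } \varphi(a), \\ \ell & \text{otherwise.} \end{cases}
\]
\end{Thm}

\begin{Thm} \label{T:pairs}
Let $P = \prod_{i \geq 1}\Sym(i)$ and let $\varphi_0$, $\varphi_1$ be $\Pi^1_3$
formulas. Then there is an admissible pair $(H,\Gamma)$ with the following
property. In every generic extension in which $\varphi_0$, $\varphi_1$ define
subgroups $Q_0 \leqslant Q_1$ of $P$, we have
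$\hit(H,\Gamma) = 6 + \hit(Q_0,Q_1)$.
\end{Thm}

Our groups will be iterated semidirect products, and their towers will be
computed by the next lemma. (The case in which the acting group does not grow is
used in \cite{hk}.)

\begin{Lem} \label{L:module}
Let $H \leqslant \Gamma$ have normaliser tower $(N_j)$, let $M$ be a
$\Gamma$-module and let $M_0 \leqslant M$. For $j < \omega$, define
\[
M_{j+1} = \{ m \in M \mid (g-1)m \in M_j \text{ for all } g \in N_j \}.
\]
Suppose that each $M_j$ is invariant under $N_\omega$. Then for all $j<\omega$,
the $j^{th}$ group in the normaliser tower of $M_0 \rtimes H$ in
$M \rtimes \Gamma$ is $M_j \rtimes N_j$.
\end{Lem}

\begin{proof}
If $mg$ normalises $M_j \rtimes N_j$, then $g \in N_{j+1}$. Each $g \in N_{j+1}$
normalises $M_j \rtimes N_j$, since $M_j$ is invariant. Finally, $m \in M$
normalises $M_j \rtimes N_j$ if and only if $m \in M_{j+1}$.
\end{proof}

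We take $M_0 = 0$ unless we say otherwise. By a {\em reduced product\/} we mean a
group or ring of the form $\prod_{i<\omega}\Gamma_i/\bigoplus_{i<\omega}\Gamma_i$,
where each {\em level\/} $\Gamma_i$ is finite. The preimage of a countable subgroup
of a reduced product is a countable subgroup of $\prod_i \Gamma_i$. It therefore
gives an admissible pair, whose tower has the same height. (A similar passage to
a quotient is used in \cite{jst}.) All homomorphisms and actions below are defined
level by level, so the resulting semidirect products are again reduced products.

\begin{Def}
A {\em space\/} is a product $\Omega = \prod_{i<\omega}\Omega_i$ of nonempty finite
sets. Its {\em nodes\/} are the finite initial segments of its points, and $T$
denotes the set of nodes. The level of a node $t$ is its length $|t|$.
\begin{enumerate}
\item[(a)] If $z \in \Omega$, then $\br(z) = \{ z \res i \mid i < \omega \}$.
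\item[(b)] If $a \subseteq T$, then $\Lim(a)$ is the set of $z \in \Omega$ such that
each $z \res i$ has infinitely many extensions in $a$.
\item[(c)] $B_p(\Omega)$ is the ring $\F_p^T$, modulo the ideal of functions with
finite support.
\item[(d)] If $X \subseteq \Omega$, then $I_p(X)$ is the ideal
$\{ r \in B_p(\Omega) \mid \Lim(\supp r) \subseteq X \}$.
\end{enumerate}
\end{Def}

By K\"onig's Lemma, $\Lim(a) = \emptyset$ if and only if $a$ is finite. If
$z \in \Lim(a)$, then there is a subset $c \subseteq a$ with $\Lim(c) = \{z\}$.
It follows that the annihilator of $I_p(X)$ is $I_p(\Omega \smallsetminus X)$.
Such orthogonal ideals are familiar from the theory of gaps \cite{to}. Since
$\Lim(\br(z)) = \{z\}$, the ideal $I_p(X)$ determines $X$.

We regard $\Omega \times C$ as the space $\prod_i (\Omega_i \times 2)$. Let $\pi$
denote the projection onto $\Omega$, both on points and on nodes. It is
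finite-to-one on nodes, so summing over its fibres gives an additive surjection
$\pi_* : B_2(\Omega \times C) \to B_2(\Omega)$. For $X \subseteq \Omega \times C$,
let
\[
X^* = \Omega \smallsetminus \pi[X].
\]

\begin{Lem} \label{L:project}
Let $X \subseteq \Omega \times C$ and let $b$ be a set of nodes of $\Omega$.
\begin{enumerate}
\item[(a)] If $\Lim(b) \subseteq X^*$ and $\Lim(a) \subseteq X$, then
$b \cap \pi[a]$ is finite.
\item[(b)] If $\Lim(b) \nsubseteq X^*$, then there is an infinite set $a$ with
$\Lim(a) \subseteq X$ which $\pi$ maps injectively into $b$.
\item[(c)] An element $r \in B_p(\Omega)$ lies in $I_p(X^*)$ if and only if
$\supp r \cap \supp \pi_*(u)$ is finite for all $u \in I_2(X)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Otherwise $a \cap \pi^{-1}[b]$ is infinite and so has a limit point $(z,v)$.
Then $(z,v) \in X$ and $z \in \Lim(b)$, which is a contradiction.

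(b) Choose $(z,v) \in X$ and $c \subseteq b$ with $\Lim(c) = \{z\}$, and let
$a = \{ (t, v \res |t|) \mid t \in c \}$.

(c) This follows from (a) and (b), since $\supp \pi_*(u) \subseteq \pi[\supp u]$,
with equality when $\pi$ is injective on $\supp u$.
\end{proof}

\begin{Def}
Let $k \geq 2$ and $X \subseteq \Omega$. A {\em $k$-realisation\/} of $X$ consists
of a reduced product $\Gamma$, a countable subgroup $H$ with normaliser tower
$(N_j)$, and a homomorphism $\theta$ from $\Gamma$ onto the additive group of
$B_2(\Omega)$, defined level by level, such that
\[
\theta[N_{k-1}] = 0 \qquad \text{and} \qquad N_k = \theta^{-1}[I_2(X)].
\]
\end{Def}

In this situation, $N_k$ is normal in $\Gamma$ and so $N_{k+1} = \Gamma$.

\begin{Lem} \label{L:base}
Every $G_\delta$ set $X \subseteq \Omega$ has a $2$-realisation.
\end{Lem}

\begin{proof}
Write $X = \bigcap_{i<\omega} O_i$, where $O_i$ is the set of points which extend
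some node in $c_i \subseteq T$. Let
$\widehat{T} = \{ (i,t) \in \omega \times T \mid i \leq |t| \}$, where $(i,t)$ has
level $|t|$. Let $\widehat{B}$ be the ring $\F_2^{\widehat{T}}$ modulo the
functions with finite support. We embed $B = B_2(\Omega)$ in $\widehat{B}$ as the
functions which do not depend on $i$. If $u \in \widehat{B}$, let $u_i \in B$ be
the function $t \mapsto u(i,t)$.

Let $e_{i,t} \in \widehat{B}$ be the characteristic function of
$\{ (i,s) \in \widehat{T} \mid s \supseteq t \}$, and let $e_i = e_{i,\emptyset}$.
Let $E$ be the additive group generated by the $e_{i,t}$ with $t \in c_i$. Consider
the ideals
\begin{align*}
J &= \{ u \mid Eu = 0 \} =
\{ u \mid u_i \in I_2(\Omega \smallsetminus O_i) \text{ for all } i \}, \\
J_0 &= \{ u \mid e_i u = 0 \text{ for all } i \} =
\{ u \mid u_i = 0 \text{ for all } i \}.
\end{align*}
If $r \in B$, then $Jr \subseteq J_0$ if and only if $r$ annihilates every
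$I_2(\Omega \smallsetminus O_i)$; that is, if and only if $r \in I_2(X)$.

Let $\Delta = \widehat{B}[y]/(y^2) \rtimes (1+\widehat{B}y)$, with the action given
by multiplication, and let $H_\Delta = 1+Ey$. Let $\psi : \Delta \to \widehat{B}$
send each element to the constant term of its first coordinate. In Lemma
\ref{L:module}, we have $M_1 = J + \widehat{B}y$, and $M_2$ is the whole module.
So the tower $(D_j)$ of $H_\Delta$ in $\Delta$ satisfies
\[
\psi[D_0] = 0, \qquad \psi[D_1] = J, \qquad D_2 = \Delta.
\]

Next let $\mathfrak{m}$ be the ideal of $\widehat{B}[x,y]/(x^2,y^2)$ generated by $x$
and $y$, and let $A = B + \mathfrak{m}$. The group $S = 1+\widehat{B}x$ acts on $A$
by multiplication, and we let $g \in \Delta$ act as multiplication by
$1+\psi(g)y$. Define
\[
\Gamma = A \rtimes (\Delta \times S), \qquad
H = H_\Delta \times \langle 1+e_i x \mid i < \omega \rangle .
\]
Since $S$ is abelian, the tower of $H$ in $\Delta \times S$ is $D_j \times S$ for
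$j \geq 1$. We now compute the subgroups $M_j$ of $A$. First,
\[
M_1 = \{ m \mid e_i x m = 0 \text{ for all } i \} =
\widehat{B}x + J_0 y + \widehat{B}xy .
\]
Next, $\widehat{B}xA \subseteq M_1$. So an element $m$ with constant term $r$ lies
in $M_2$ if and only if $Jym \subseteq M_1$; that is, if and only if
$Jr \subseteq J_0$. Thus $M_2 = I_2(X) + \mathfrak{m}$ and $M_3 = A$. These subgroups
are ideals of $A$, and so Lemma \ref{L:module} applies. We let $\theta$ send each
element of $\Gamma$ to the constant term of its first coordinate.
\end{proof}

The next lemma adds one quantifier. The indeterminate $x$ delays the new part of
the group until the ideal of the previous set is available.

\begin{Lem} \label{L:step}
If $X \subseteq \Omega \times C$ has a $k$-realisation, then $X^*$ has a
$(k+1)$-realisation.
\end{Lem}

\begin{proof}
Let $(\Gamma,H,\theta)$ be a $k$-realisation of $X$ with tower $(N_j)$, and let
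$\psi = \pi_* \circ \theta$. Let $A = B_2(\Omega)[x,y]/(x^{k+1},y^2)$. The abelian
group $S = 1+xA$ acts on $A$ by multiplication, and we let $g \in \Gamma$ act as
multiplication by $1+\psi(g)y$. Define
\[
\Gamma^+ = A \rtimes (\Gamma \times S), \qquad H^+ = H \times \langle 1+x \rangle .
\]
By induction, each $M_j$ is an ideal of $A$, and
\[
M_{j+1} = \{ m \mid xm \in M_j \text{ and } \psi(g)ym \in M_j
\text{ for all } g \in N_j \}.
\]
Since $\psi[N_{k-1}] = 0$, we have $M_j = x^{k+1-j}A$ for $j \leq k$. In particular,
$M_k = xA$. So $m \in M_{k+1}$ if and only if the constant term of $m$ annihilates
$\psi[N_k] = \pi_*[I_2(X)]$. By Lemma \ref{L:project}(c),
\[
M_{k+1} = I_2(X^*) + xA + yA .
\]
Let $\theta^+$ send each element of $\Gamma^+$ to the constant term of its first
coordinate. Since $N_{k+1} = \Gamma$, Lemma \ref{L:module} shows that
$(\Gamma^+,H^+,\theta^+)$ is a $(k+1)$-realisation of $X^*$.
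\end{proof}

In a $k$-realisation, the ideal is visible only at stage $k$, since the tower then
reaches the whole group. By changing the characteristic, we can make the tower
stop at the ideal.

\begin{Lem} \label{L:stop}
Let $n \geq 3$. Suppose that $X \subseteq \Omega \times C$ has an
$(n-1)$-realisation, and let $Y = X^*$ and $R = B_3(\Omega)$. Then there are a
reduced product $\Gamma^+$, a countable subgroup $H^+$ with tower $(N^+_j)$, and a
surjective homomorphism $\xi : \Gamma^+ \to R \rtimes R^\times$, defined level by
level, such that
\begin{enumerate}
\item[(a)] $\xi[N^+_{n-2}] = 1$;
\item[(b)] $\xi[N^+_{n-1}]$ is a subgroup of $R^\times$ which centralises $I_3(Y)$;
\item[(c)] $N^+_n = \xi^{-1}[I_3(Y) \rtimes R^\times]$, and this group is
self-normalising in $\Gamma^+$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $(\Gamma,H,\theta)$ be an $(n-1)$-realisation of $X$ with tower $(N_j)$. Define
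a surjective homomorphism $\varepsilon : \Gamma \to R^\times$ by
$\varepsilon(g) = (-1)^{\pi_*\theta(g)}$, computed node by node. Let
$A = R[x]/(x^n)$ and $S = 1+xA$, and let $g \in \Gamma$ act on $A$ as
multiplication by $\varepsilon(g)$. Define
\[
\Gamma^+ = A \rtimes (\Gamma \times S), \qquad H^+ = H \times \langle 1+x \rangle,
\qquad \xi(m,g,s) = (m \bmod x, \varepsilon(g)).
\]
As before, the $M_j$ are ideals and $M_j = x^{n-j}A$ for $j \leq n-1$. The support of
$\varepsilon(g)-1$ is that of $\pi_*\theta(g)$. So by Lemma \ref{L:project}(c),
$I_3(Y)$ is the set of elements of $R$ fixed by $\varepsilon[N_{n-1}]$, and
$M_n = I_3(Y) + xA$. Finally $N_n = \Gamma$ and $-1 \in \varepsilon[\Gamma]$. Hence if
$m \in M_{n+1}$, then $-2m \in M_n$ and so $m \in M_n$. The result now follows from
Lemma \ref{L:module}.
\end{proof}

Every $\Pi^1_1$ subset of $\Omega$ has the form $X^*$ for a $G_\delta$ set $X$, and
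every $\Pi^1_{k+1}$ set has the form $X^*$ for a $\Pi^1_k$ set $X$. So Lemmas
\ref{L:base} and \ref{L:step} give a $(k+2)$-realisation of each $\Pi^1_k$ set.

We will need two features of these constructions. First, the ambient groups and
the maps $\theta$, $\xi$ are defined solely in terms of nodes, levels and
projections, and do not depend on the set being realised. Secondly, the countable
subgroup is generated by elements which are read off from the code $(c_i)$ of the
initial $G_\delta$ set. Hence if we repeat the construction in a generic extension,
using the same code, then we obtain the same admissible pair.

\begin{proof}[Proof of Theorem \ref{T:formula}]
By the normal form just described, there is a $G_\delta$ set $X_2 \subseteq C^n$,
with a code recursive in $a$, such that if $X_{k+1} = X_k^*$, then in every generic
extension
\[
\varphi(a) \quad \text{if and only if} \quad X_{n+1} = \emptyset .
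\]
Write $Y = X_n \subseteq C \times C$, so that $X_{n+1} = Y^* \subseteq C$. The set
$X_{n-1}$ has an $(n-1)$-realisation. Let $\Gamma^+$, $H^+$, $\xi$ and $R$ be given
by Lemma \ref{L:stop}, and let $\Lambda = I_3(Y) \rtimes R^\times$.

The group $\F_3 \rtimes \F_3^\times \simeq \Sym(3)$ permutes the coordinates of the
space $U$ of vectors in $\F_5^3$ with sum $0$. The nontrivial elements of $\F_3$ fix
no nonzero vector of $U$, while $\F_3^\times$ fixes a nonzero vector $e$. For each
node $t$ of $C$, let
\[
U_t = \bigotimes_{\pi(s) = t} U, \qquad \text{and let} \qquad
W = \prod_t U_t \Big/ \bigoplus_t U_t .
\]
Then $R \rtimes R^\times$ acts on $W$, with the value at the node $s$ acting on the
tensor factor indexed by $s$.

\begin{Claim} \label{C:fixed}
$\Lambda$ fixes a nonzero element of $W$ if and only if $Y^* \neq \emptyset$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{C:fixed}]
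Suppose that $z \in Y^*$. Let $w(t) = e \otimes \dots \otimes e$ for $t \in \br(z)$,
and let $w(t) = 0$ otherwise. Then $R^\times$ fixes $w$. If $r \in I_3(Y)$, then
$\br(z) \cap \pi[\supp r]$ is finite by Lemma \ref{L:project}(a), and so $r$ also
fixes $w$.

Conversely, suppose that $Y^* = \emptyset$ and $0 \neq w \in W$. By Lemma
\ref{L:project}(b), there is an infinite set $b$ with $\Lim(b) \subseteq Y$ which
$\pi$ maps injectively into $\supp w$. Its characteristic function lies in $I_3(Y)$.
For each $t \in \pi[b]$, this function acts nontrivially on exactly one tensor
factor of $U_t$, and so fixes no nonzero vector of $U_t$. Hence it does not fix $w$.
\end{proof}

Let $\Gamma^+$ act on $W$ via $\xi$, and let $W_j$ be the set of elements fixed by
$N^+_j$. The groups $W_j$ decrease with $j$. By Lemma \ref{L:stop}, each
$\xi[N^+_j]$ is normal in $\Lambda$, and so each $W_j$ is $\Lambda$-invariant.

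Let $M = W[x]/(x^\ell)$. Let $S$ be the reduced product of copies of the finite
abelian group $1+x\F_5[x]/(x^\ell)$, acting on $M$ by multiplication on each level.
Define
\[
\Gamma = M \rtimes (\Gamma^+ \times S), \qquad H_a = H^+ \times \langle 1+x \rangle .
\]

\begin{Claim} \label{C:layers}
$M_j = \bigoplus_{1 \leq i \leq \min(j,\ell)} W_{i-1}x^{\ell-i}$ for all $j < \omega$.
\end{Claim}

\begin{proof}[Proof of Claim \ref{C:layers}]
The right-hand side is invariant under $N^+_n \times S$. Assume that the formula
holds for $j$, and let $m = \sum_{i=1}^{\ell} w_i x^{\ell-i}$. Then $m \in M_{j+1}$ if
and only if $xm \in M_j$ and $(g-1)m \in M_j$ for all $g \in N^+_j$. These
conditions hold for every element of the right-hand side for $j+1$.

Conversely, suppose that they hold. The first gives $w_i = 0$ for $i > j+1$. If
$j < \ell$, then the second gives $w_{j+1} \in W_j$. Now let $i \leq \min(j,\ell)$
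and $g \in N^+_{i-1}$. Then $(g-1)w_i \in W_{i-1}$, and so $(g-1)^2w_i = 0$. Since
$\xi(g)^6 = 1$, it follows that $0 = (g^6-1)w_i = 6(g-1)w_i$. As $W$ has exponent
$5$, we obtain $w_i \in W_{i-1}$.
\end{proof}

By Lemma \ref{L:module}, the tower of $H_a$ in $\Gamma$ is
$M_j \rtimes (N^+_j \times S)$ for $j \geq 1$. For $j \geq n$, the group $N^+_j$ is
constant and $W_j$ is the set of fixed points of $\Lambda$. If $\varphi(a)$ fails,
then $W_n \neq 0$ by Claim \ref{C:fixed}, and so the height is $\ell$. If
$\varphi(a)$ holds, then $W_n = 0$ and the height is at most $n$. In this case
$Y \neq \emptyset$, so $N^+_{n-1} \neq N^+_n$ and the height is exactly $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pairs}]
We regard $P$ as a space. It acts on each space $P \times C^d$ by left translation
on the first coordinate, and it acts on each level of nodes through a finite
quotient. Hence $P$ acts by automorphisms on all the ambient groups that we have
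built over these spaces, and the maps $\theta$, $\xi$ are equivariant. An element
$h \in P$ preserves $I_p(X)$ if and only if $hX = X$.

Let $(\Gamma_1,H_1,\theta)$ be the $5$-realisation of the set $Q_0$ defined by
$\varphi_0$. Let $\Gamma_2$, $H_2$ and $\xi$ be given by Lemma \ref{L:stop} with
$n=5$, where $Y$ is the set $Q_1$ defined by $\varphi_1$. Write
$\Theta = \xi^{-1}[I_3(Q_1) \rtimes R^\times]$.

We need one more factor, which will hold $P$ back for five steps. Let
$A = B_2(P)[x]/(x^5)$, and let $b \in B_2(P)$ be the characteristic function of the
branch of the identity element. Define
\[
\Gamma_0 = A \rtimes \langle 1+x \rangle, \qquad
H_0 = \{0, bx^4\} \rtimes \langle 1+x \rangle .
\]
Applying Lemma \ref{L:module} with $M_0 = \{0,bx^4\}$, we find that
$M_j = x^{5-j}A + \{0,bx^{4-j}\}$ for $j \leq 4$, and that $M_5 = A$.

Let $\Sigma = \Gamma_0 \times \Gamma_1 \times \Gamma_2$, let
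$\Gamma = \Sigma \rtimes P$ and let $H = H_0 \times H_1 \times H_2$. Then $\Gamma$ is the
quotient of an inverse limit of a sequence of finite groups by a countable normal
subgroup. So the preimage of $H$ again gives an admissible pair with the same
height. Now work in an extension in which $Q_0 \leqslant Q_1$ are subgroups of $P$,
and let $(N_\alpha)$ be the tower of $H$ in $\Gamma$.

Suppose that $j \leq 4$ and that $N_j$ is the $j^{th}$ group in the tower of $H$ in
$\Sigma$. Let $\gamma h$ normalise $N_j$, where $\gamma \in \Sigma$ and $h \in P$. Then
it preserves $N_j \cap A = M_j$. Since $\Sigma$ acts trivially on
$x^{4-j}A/x^{5-j}A$, it follows that $hb = b$ and so $h=1$. Thus the towers in
$\Gamma$ and $\Sigma$ agree up to
\[
N_5 = \Gamma_0 \times \theta^{-1}[I_2(Q_0)] \times \Theta .
\]
If $\gamma h$ normalises $N_5$, then $h$ preserves $I_2(Q_0)$ and so $h \in Q_0$.
Conversely, $Q_0$ normalises $N_5$. Hence
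\[
N_6 = \Delta \rtimes Q_0, \qquad \text{where }
\Delta = \Gamma_0 \times \Gamma_1 \times \Theta .
\]
Note that $N_6 \neq N_5$, because either $Q_0 \neq 1$ or $I_2(Q_0) \neq B_2(P)$.

Next suppose that $\gamma h$ normalises $\Delta$. Since $R \rtimes R^\times$ preserves
every ideal of $R$, the element $h$ preserves $I_3(Q_1)$ and so $h \in Q_1$. But
$Q_1$ normalises $\Delta$, and $\Delta$ is self-normalising in $\Sigma$. Therefore
$N_\Gamma(\Delta) = \Delta \rtimes Q_1$. If $Q \leqslant Q_1$, then every element which
normalises $\Delta \rtimes Q$ also normalises its intersection $\Delta$ with $\Sigma$.
So the normaliser of $\Delta \rtimes Q$ is $\Delta \rtimes N_{Q_1}(Q)$. By induction,
$N_{6+\alpha}$ is the semidirect product of $\Delta$ with the $\alpha^{th}$ group in
the tower of $Q_0$ in $Q_1$.
\end{proof}

\section{Types} \label{S:types}
In this section, we will prove the upper bounds in Theorem \ref{T:complete}. Fix a
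countable centreless group $G$. Following Kaplan and Shelah \cite{ks}, we will code
the elements of the tower by their types.

\begin{Def}
\begin{enumerate}
\item[(a)] A group $K \geqslant G$ is an {\em $n$-step extension\/} of $G$ if
$C_K(G) = 1$ and there is a series
$G = K_0 \trianglelefteq K_1 \trianglelefteq \dots \trianglelefteq K_n = K$.
\item[(b)] The {\em type\/} of a tuple $\bar{g}$ from $K$ is the set of words $w$ with
coefficients in $G$ such that $w(\bar{g}) = 1$.
\item[(c)] If $K, K' \geqslant G$, then a subgroup $D \leqslant K \times K'$ is a
{\em matching\/} if it contains $\{ (x,x) \mid x \in G \}$ and is the graph of an
isomorphism between subgroups of $K$ and $K'$.
\end{enumerate}
\end{Def}

By Hulse \cite[Lemma 8.1.1]{hu}, $G_n$ is an $n$-step extension of $G$. Note that
tuples which correspond under a matching have the same type.

\begin{Lem} \label{L:normal}
Suppose that $C_K(G) = C_{K'}(G) = 1$ and that
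$D \trianglelefteq D^+ \leqslant K \times K'$. If $D$ is a matching, then so is $D^+$.
\end{Lem}

\begin{proof}
If $(g,1) \in D^+$ and $x \in G$, then $([g,x],1) = [(g,1),(x,x)] \in D$, and so
$[g,x] = 1$. Hence $g=1$. The same argument applies to the second coordinate.
\end{proof}

\begin{Lem} \label{L:match}
If $K$ and $K'$ are $n$-step extensions of $G$, then the set $\Xi(K,K')$ of pairs
$(g,g')$ such that $g$ and $g'$ have the same type is a matching.
\end{Lem}

\begin{proof}
This is clear for $n=0$. Suppose that $n>0$. By induction,
$D = \Xi(K_{n-1},K'_{n-1})$ is a matching. Let $\gamma = (g,g') \in \Xi(K,K')$. For each
$x \in G$, the elements $gxg^{-1} \in K_{n-1}$ and $g'xg'^{-1} \in K'_{n-1}$ have the
same type, and so they correspond under $D$.

Let $(k,k') \in D$ and let $w$ be a word with coefficients $x_i \in G$. Then
$w(g^{-1}kg) = 1$ if and only if the word obtained by replacing each $x_i$ by
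$gx_ig^{-1}$ vanishes at $k$. Applying the isomorphism $D$, we see that this holds if
and only if $w(g'^{-1}k'g') = 1$. Thus $\gamma^{-1}D\gamma \subseteq D$.

Since $\Xi(K,K')$ is closed under inverses, the group which it generates normalises
$D$. By Lemma \ref{L:normal}, this group is a matching, and hence it equals
$\Xi(K,K')$.
\end{proof}

Taking $K=K'$, we recover the result of \cite{ks} that the elements of $G_n$ are
determined by their types. So if $\Tp_n$ is the set of types of elements of $G_n$,
then
\begin{equation} \label{E:height}
\tau(G) \leq n \quad \text{if and only if} \quad \Tp_{n+1} \subseteq \Tp_n .
\end{equation}
Lemma \ref{L:match} also shows that, among tuples from $n$-step extensions, the type
of a tuple is determined by the types of its entries.

\begin{Lem} \label{L:next}
A type $q$ lies in $\Tp_{n+1}$ if and only if the following holds for all
$q_1, q_2 \in \Tp_n$. There are an $(n+1)$-step extension $K$ and elements
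$h, k_1, k_2 \in K$ of types $q, q_1, q_2$ such that the types of $hk_1h^{-1}$ and
$h^{-1}k_1h$ lie in $\Tp_n$.
\end{Lem}

\begin{proof}
If $q \in \Tp_{n+1}$, then we can take $K = G_{n+1}$. Conversely, suppose that the
condition holds. Given $g \in G_n$, choose elements $h$, $k$ of an $(n+1)$-step
extension such that $h$ has type $q$ and $k$ has the type of $g$. For
$\epsilon = \pm 1$, let $f_\epsilon(g) \in G_n$ be the element which has the type of
$h^\epsilon k h^{-\epsilon}$. By the condition and Lemma \ref{L:match}, this element
exists and is independent of our choices.

Given $g_1, g_2 \in G_n$, apply the condition to their types, and let
$D = \Xi(K,G_n)$. This is a matching which contains $(k_1,g_1)$ and $(k_2,g_2)$.
Furthermore,
\[
(k,g) \in D \quad \text{implies} \quad
(h^\epsilon k h^{-\epsilon}, f_\epsilon(g)) \in D .
\]
It follows that $f_\epsilon(g_1g_2) = f_\epsilon(g_1)f_\epsilon(g_2)$ and
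$f_{-\epsilon}(f_\epsilon(g_1)) = g_1$. Thus $f_1 \in \Aut(G_n) = G_{n+1}$, and
$(h,f_1)$ normalises $D$ in $K \times G_{n+1}$. By Lemma \ref{L:normal}, $f_1$ has type
$q$.
\end{proof}

Types are subsets of a countable set, and so we can regard them as reals. A set $q$
of words in $k$ variables is the type of a tuple from an $n$-step extension if and
only if it is a normal subgroup of $G * F_k$, meeting $G$ trivially, such that the
quotient is an $n$-step extension. For fixed $n$, this condition is arithmetical in
$G$ and $q$, since subnormality can be tested using iterated normal closures. In
particular, $\Tp_0$ and $\Tp_1$ are arithmetical in $G$.

In Lemma \ref{L:next}, there is at most one possible type for the triple
$(h,k_1,k_2)$. If it exists, then it is the unique solution of an arithmetical
condition, and so it is hyperarithmetical in $G, q, q_1, q_2$. By Kleene's theorem on
restricted quantification \cite[4D.3]{mo}, its existence is a $\Pi^1_1$ statement.
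The remaining requirement can be expressed by quantifying universally over such
types. Hence, uniformly in the parameters,
\begin{equation} \label{E:count}
\begin{split}
&\text{if } \Tp_n \text{ is } \Delta^1_1, \text{ then } \Tp_{n+1} \text{ is } \Pi^1_1; \\
&\text{if } \Tp_n \text{ is } \Pi^1_k, \text{ then } \Tp_{n+1} \text{ is } \Pi^1_{k+1}.
\end{split}
\end{equation}

To obtain the sharp bound, we must save one quantifier. We do this by automatic
continuity, as in the work of L\"ucke \cite{l1}. Give $G_1 = \Aut(G)$ the Polish
topology of pointwise convergence.

\begin{Lem} \label{L:borel}
If $r$ enumerates a countable dense subset of $G_1$, then $\Tp_2$ is $\Delta^1_1$,
uniformly in $G$ and $r$.
\end{Lem}

\begin{proof}
By (\ref{E:count}), $\Tp_2$ is $\Pi^1_1$. The subgroups $C_{G_1}(x)$ for $x \in G$ have
countable index and form a subbasis at the identity. If $f \in \Aut(G_1)$, then
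$f^{-1}[C_{G_1}(x)] = C_{G_1}(f^{-1}(x))$ is a closed subgroup of countable index, and
so it is open by the Baire Category Theorem. Hence every automorphism of $G_1$ is a
homeomorphism. Conversely, since Polish groups are complete in their two-sided
uniformities, every topological automorphism of a dense subgroup extends to an
automorphism of $G_1$.

Consequently, $q \in \Tp_2$ if and only if there are a countable subgroup
$E \leqslant G_1$, containing $G$ and the range of $r$, and a topological automorphism
$f$ of $E$ such that
\[
q = \{ w \mid w(f) \text{ fixes } G \text{ pointwise} \}.
\]
Here $w(f)$ is evaluated in $\Aut(E)$, with $G$ acting by conjugation. This condition
is $\Sigma^1_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:complete}]
If $n \leq 1$, then $\Tp_n$ is arithmetical and $\Tp_{n+1}$ is $\Pi^1_1$. So
(\ref{E:height}) is a $\Pi^1_2$ condition on $G$.

Let $n \geq 2$. By Lemma \ref{L:borel} and (\ref{E:count}), both $\Tp_n$ and $\Tp_{n+1}$
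are $\Pi^1_{n-1}$ in $G$ and $r$, whenever $r$ enumerates a dense subset of $G_1$. This
requirement on $r$ is $\Pi^1_1$. Hence the statement ``for every such $r$,
$\Tp_{n+1} \subseteq \Tp_n$'' is $\Pi^1_n$.

Finally, if $n \geq 3$, then Theorem \ref{T:formula} and Lemma \ref{L:field} give a
Borel reduction of a universal $\mathbf{\Pi}^1_n$ set to
$\{ G \mid \tau(G) \leq n \}$.
\end{proof}

The formulas that we have obtained are provably equivalent in $ZFC$ to
$\tau(G) \leq n$, and so they can be used in every generic extension. By Shoenfield's
theorem, the statements $\tau(G) \leq n$ for $n \leq 2$ are absolute, and the
$\Sigma^1_3$ statement $\tau(G) > 3$ is upwards absolute. In particular, forcing cannot
lower the height of a countable group to $3$.

\begin{proof}[Proof of Theorem \ref{T:local}]
The statement $\tau(G) = n$ is a Boolean combination of $\Pi^1_n$ formulas, and so (a)
implies (b).

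Now assume (b), and let $\varphi(a)$ be a $\Pi^1_n$ statement which is true in $V$. By
Theorem \ref{T:formula} and Lemma \ref{L:field}, there is a countable centreless group
$G \in V$ such that, in both $V$ and $M$, we have $\tau(G) = n$ if and only if
$\varphi(a)$. Hence $\varphi(a)$ is true in $M$. Thus $\Pi^1_n$ statements are upwards
absolute from $V$ to $M$. In particular, so are $\Pi^1_{n-1}$ statements, and therefore
so are $\Sigma^1_n$ statements. This gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have already proved (a). {\em Two-step $\mathbf{\Sigma}^1_n$ absoluteness\/} is the
assertion that $\Sigma^1_n$ formulas with real parameters from any generic extension
$M$ are absolute between $M$ and its generic extensions. If $n \geq 3$, then by Theorem
\ref{T:local}, this is equivalent to the invariance of the height $n$. It remains to
quote the following results, most of which are surveyed in \cite{wil}.
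\begin{enumerate}
\item[(i)] Two-step $\mathbf{\Sigma}^1_3$ absoluteness holds if and only if every set has
a sharp (Martin and Solovay \cite{ms}; Woodin \cite{wo}).
\item[(ii)] For $n \geq 1$, two-step $\mathbf{\Sigma}^1_{n+3}$ absoluteness is
equiconsistent with the existence of $n$ strong cardinals. Two-step absoluteness for all
projective formulas is equiconsistent with the existence of infinitely many strong
cardinals (Woodin; Hauser \cite{hau}).
\item[(iii)] If there is a proper class of Woodin cardinals, then two-step absoluteness
holds for all projective formulas (Woodin; see \cite{la}). \qedhere
\end{enumerate}
\end{proof}

\section{Suslin trees} \label{S:suslin}
In this section, we will prove Theorems \ref{T:finite} and \ref{T:all}. In view of
Section \ref{S:norm}, it is enough to control certain projective formulas by $c.c.c.$
forcing over $L$. We will do this using known coding techniques.

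The usual construction from the canonical $\diamondsuit$-sequence yields a sequence
$\langle S_\eta \mid \eta < \omega_1 \rangle \in L$ of normal Suslin trees with the
following properties. (See, for example, Hoffelner \cite[Section 2]{hof}, where such
trees are used for coding in a similar way.)
\begin{enumerate}
\item[(i)] Every finite product of distinct trees $S_\eta$ is $c.c.c.$
\item[(ii)] The function $(\eta,\delta) \mapsto S_\eta \res \delta$ is $\Sigma_1$-definable
over $L_{\omega_1}$ without parameters.
\end{enumerate}
Using the canonical well-ordering of $L$, we can suppose that the underlying set of each
tree is a subset of $C$. The product of a Knaster poset and a $c.c.c.$ poset is $c.c.c.$,
so (i) is preserved by Knaster forcing.

Let $\Omega$ be a space. We say that a set $y$ of nodes {\em codes\/} the point
$z \in \Omega$ if $y \cap \br(z)$ is finite. For $X \subseteq \Omega$, let $\mathbb{A}(X)$ be
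the almost disjoint forcing of Jensen and Solovay \cite{js}. A condition specifies $y$ on
finitely many levels, and promises that the rest of $y$ avoids $\br(z)$ for finitely many
$z \in X$. This poset is $\sigma$-centred, and depends only on the set $X$. If $y$ is
$\mathbb{A}(X)$-generic over a model $N$, then the points of $N$ coded by $y$ are exactly
those in $X$.

\begin{Def}
Let $\sigma(\eta)$ be the following statement. There is a set $y \subseteq 2^{<\omega}$ such
that for all $\delta < \omega_1$, the elements of $S_\eta \res \delta$ coded by $y$ form a
chain which meets every level of $S_\eta \res \delta$.
\end{Def}

By (ii), $\sigma$ is a $\Sigma_2$ formula over the set $HC$ of hereditarily countable sets.
Recall that the $\Sigma_2$ properties of reals over $HC$ are exactly the $\Sigma^1_3$
properties \cite[Chapter 25]{j}. In $L$, every $\sigma(\eta)$ is false.

\begin{Lem} \label{L:switch}
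Let $N$ be a $c.c.c.$ extension of $L$ in which (i) holds, and let $Z \in N$ be a subset of
$\omega_1$. Force with the finite support product of the trees $S_\eta$ for $\eta \in Z$,
adjoining branches $c_\eta$; and then force with the finite support product of the posets
$\mathbb{A}(c_\eta)$. This iteration is $c.c.c.$, and in the resulting model, $\sigma(\eta)$
holds if and only if $\eta \in Z$.
\end{Lem}

\begin{proof}
By (i), every finite support product of distinct trees $S_\eta$ is $c.c.c.$ in $N$. So the
first step is $c.c.c.$, and if $\eta \notin Z$, then $S_\eta$ remains $c.c.c.$ after it. The
second step is Knaster. Hence the iteration is $c.c.c.$, and for $\eta \notin Z$, the tree
$S_\eta$ is still $c.c.c.$ and has no cofinal branch. If $\eta \in Z$, then the generic set for
$\mathbb{A}(c_\eta)$ witnesses $\sigma(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
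For each $\ell \geq 4$, apply Theorem \ref{T:formula} with $n=3$ to the formula
$\neg\sigma(\ell)$. This gives an admissible pair whose height is $\ell$ if $\sigma(\ell)$ holds,
and is $3$ otherwise. If $m=4$, then we add a pair whose height is always $4$. If $m \geq 5$,
then we add the pair obtained from the formula $\sigma(0)$ with $n=4$, whose height is $4$ if
$\sigma(0)$ holds, and is $m$ otherwise.

List these pairs as $(H^i,\Gamma^i)$ for $i < \omega$, and let $H = \bigoplus_i H^i$ and
$\Gamma = \prod_i \Gamma^i$. Then $(H,\Gamma)$ is admissible. For $1 \leq j < \omega$, the
$j^{th}$ group in its tower is the full product of the $j^{th}$ groups in the towers of the
factors. So whenever the heights of the factors are bounded, $\hit(H,\Gamma)$ is their maximum.
This is $m$ in $L$. It becomes $\ell$ when we apply Lemma \ref{L:switch} with $Z = \{0,\ell\}$.
The result now follows from Lemma \ref{L:field}.
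\end{proof}

For Theorem \ref{T:all}, we need to make an arbitrarily large set of reals definable. The idea
of writing it as an intersection of $\omega_1$ generic $F_\sigma$ sets is due to Harrington
\cite{har}. We use the trees to avoid a real parameter in the definition.

\begin{Lem} \label{L:code}
Let $\Omega$ be a recursively presented space. Then there is a $\Pi^1_3$ formula $\chi$ without
parameters such that
\begin{enumerate}
\item[(a)] $\chi$ defines $\Omega$ in $L$; and
\item[(b)] if $N$ is obtained from $L$ by adjoining any number of Cohen reals and $X \in N$ is
a subset of $\Omega$, then $\chi$ defines $X$ in some $c.c.c.$ extension of $N$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $T$ be the set of nodes of $\Omega$, and identify subsets of $T$ with their characteristic
functions. Fix a canonical bijection $(\alpha,t,i) \mapsto \langle \alpha,t,i \rangle$ from
$\omega_1 \times T \times 2$ onto $\omega_1$. Let $\chi(z)$ be the following statement.
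\begin{quote}
For all $\alpha < \omega_1$ and $y \subseteq T$, if $\sigma(\langle \alpha,t,y(t) \rangle)$ holds
for every $t \in T$, then $y$ codes $z$.
\end{quote}
This is $\Pi_2$ over $HC$, and hence $\Pi^1_3$. It holds vacuously in $L$.

Given $N$ and $X$, force with the finite support product of $\omega_1$ copies of
$\mathbb{A}(X)$, adjoining sets $y_\alpha$ for $\alpha < \omega_1$. This forcing and Cohen forcing
are Knaster, so (i) is preserved. Then apply Lemma \ref{L:switch} to
\[
Z = \{ \langle \alpha,t,y_\alpha(t) \rangle \mid \alpha < \omega_1,\ t \in T \}.
\]
In the final model, $\chi(z)$ holds if and only if every $y_\alpha$ codes $z$. This is the case
for all $z \in X$.

Now let $z \notin X$ be a point of $\Omega$ in the final model. Our three-step iteration over $N$
is equivalent to a finite support product of $\omega_1$ blocks. The $\alpha^{th}$ block adjoins
$y_\alpha$, the branches through the trees indexed by the $\langle \alpha,t,y_\alpha(t) \rangle$,
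and the sets which code these branches. (Both posets contain the dense set of conditions in which
all the finite data in the later steps are decided by the earlier steps.) By the $c.c.c.$, $z$
lies in the submodel $N'$ generated over $N$ by countably many blocks. If $\alpha$ is the index of
any other block, then $y_\alpha$ is $\mathbb{A}(X)$-generic over $N'$. So $y_\alpha$ does not code
$z$, and $\chi(z)$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Let $P = \prod_{i \geq 1}\Sym(i)$. Apply Lemma \ref{L:code} to the space $\{0,1\} \times P$, and
let $\varphi_i(h)$ be the formula $\chi((i,h))$. Let $G$ be the countable centreless group given by
Theorem \ref{T:pairs} and Lemma \ref{L:field}. In $L$, both formulas define $P$, and so
$\tau(G) = 6$.

Let $\beta = 6+\alpha$. By \cite[Lemma 2.10]{ht}, there are groups $K_0 \leqslant K_1$ with
$\hit(K_0,K_1) = \alpha$. Adjoin Cohen reals to obtain a model $N$ in which
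$2^\omega \geq |K_1|$, and work in $N$. The free group on the set $C$ embeds in the product of the
free groups on the finite sets $2^i$. Each of these is residually finite, so $P$ has a free
subgroup $Q_1$ of rank $2^\omega$. Choose a homomorphism from $Q_1$ onto $K_1$, and let $Q_0$ be the
preimage of $K_0$. Then $\hit(Q_0,Q_1) = \alpha$. This remains true in every extension of $N$,
since the normaliser tower of a fixed pair of groups is absolute.

By Lemma \ref{L:code}, there is a $c.c.c.$ extension of $N$ in which $\chi$ defines
$(\{0\} \times Q_0) \cup (\{1\} \times Q_1)$. This model is a $c.c.c.$ extension of $L$, and by
Theorem \ref{T:pairs}, it satisfies $\tau(G) = 6+\alpha = \beta$.
\end{proof}

\end{document}
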